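\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A Short Proof of the Random Ramsey $0$-Statement for Cliques and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $G\to(F,H)$ when every colouring of $E(G)$ with the colours $1$ and $2$
contains a copy of $F$ in colour $1$ or a copy of $H$ in colour $2$.
Liebenau, Mattos, Mendon\c{c}a and Skokan proved that, for $r,\ell\ge4$ and a
small constant $c>0$, the probability that $G(n,p)\to(K_r,C_\ell)$ tends to zero
whenever $p\le cn^{-1/m_2(K_r,C_\ell)}$. We give a short, self-contained proof of
this theorem. We show that the union of the $r$-cliques of $G(n,p)$ falls into
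pieces of logarithmic size, which can be coloured greedily and independently of
one another.
\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$, $F$ and $H$, we write $G\to(F,H)$, and call $G$ \emph{Ramsey}
for $(F,H)$, if each colouring $E(G)\to\{1,2\}$ produces a copy of $F$ in
colour~$1$ or a copy of $H$ in colour~$2$. Following work on triangles by Frankl
and R\"odl~\cite{FR} and by {\L}uczak, Ruci\'nski and Voigt~\cite{LRV}, R\"odl and
Ruci\'nski~\cite{RR} proved that, for every $F$ containing a cycle, the binomial
random graph $G(n,p)$ becomes Ramsey for $(F,F)$ when $p$ has order
$n^{-1/m_2(F)}$. Here
\[
 m_2(F)=\max\left\{\frac{e(J)-1}{v(J)-2}: J\se F,\ v(J)\ge3\right\},
\]
and $v(J)$ and $e(J)$ count the vertices and the edges of $J$.

For pairs with $m_2(F)\ge m_2(H)>1$, Kohayakawa and Kreuter~\cite{KK} predicted
the threshold $n^{-1/m_2(F,H)}$, where
\[
 m_2(F,H)=\max\left\{\frac{e(J)}{v(J)-2+1/m_2(H)}: J\se F,\ e(J)\ge1\right\}.
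\]
The upper bound on the threshold, or \emph{$1$-statement}, is due to Mousset,
Nenadov and Samotij~\cite{MNS}. The lower bound, or \emph{$0$-statement}, was
first obtained for two cycles~\cite{KK}, then for two cliques~\cite{MSSS}, and
then, by Liebenau, Mattos, Mendon\c{c}a and Skokan~\cite{LMMS}, for
$(K_r,C_\ell)$ with $r,\ell\ge4$. After further progress by Hyde~\cite{Hyde} and
by Kuperwasser and Samotij~\cite{KS}, the general case was reduced to a
deterministic colouring problem by Bowtell, Hancock and Hyde~\cite{BHH} and by
Kuperwasser, Samotij and Wigderson~\cite{KSW}. Both papers solve that problem when
$F$ is a clique, and Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}
solved it in general.

The purpose of this paper is to give a simpler proof of the theorem
of~\cite{LMMS}. The argument yields the following slightly stronger form at no
extra cost.

\begin{theorem}\label{thm:main}
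Let $r,\ell\ge3$ be integers, not both equal to $3$. There is $c>0$ such that, if
$p\le cn^{-1/m_2(K_r,C_\ell)}$, then with high probability $G(n,p)$ has an edge
colouring with no $K_r$ in colour $1$ and no cycle of length at most $\ell$ in
colour $2$. In particular,
\[
 \lim_{n\to\infty}\Pr\big[G(n,p)\to(K_r,C_\ell)\big]=0.
\]
\end{theorem}

The proofs in~\cite{LMMS} and~\cite{KSW} pass to a minimal Ramsey hypergraph and
explore it by adding \emph{flowers}, that is, cycles with a clique on each new
edge. Their most delicate step is to control the ways in which these cliques can
overlap. We never add the cycle itself. We add only a chain of at most $\ell-1$
cliques covering one arc of it, and a single inequality then deals with all
overlaps (see Lemma~\ref{lem:exists}). This inequality holds for any choice of
covering cliques, so minimal Ramsey hypergraphs and their structure are not
needed. Moreover, all we ask of the exploration is a bound on the size of what it
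explores (see Theorem~\ref{thm:tech}), so we need not keep track of its degenerate
steps or classify its outputs.

Several ingredients are borrowed. Growing a subgraph while following the exponent
$\lambda$ of its expected number of copies is the method
of~\cite{Kreuter,KK,MSSS,LMMS}, and adding an overlapping clique in preference to
a cycle is done in~\cite{LMMS,KSW}. From Kuperwasser and Samotij~\cite{KS}, who
work in the symmetric setting, we take the idea of exploring clusters and the
device of always working at the oldest available edge, which makes the sequence of
roots monotone. The greedy partition into forests in Lemma~\ref{lem:colour} is
classical (see Chartrand and Kronk~\cite{CK}); compare also the colouring result
of~\cite{KSW} for graphs $F$ of large chromatic number. No result from these papers
is used without proof.

Section~\ref{sec:tech} states the bound on the size of clusters and derives
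Theorem~\ref{thm:main} from it. Section~\ref{sec:proof} proves this bound from two
lemmas, which are established in Sections~\ref{sec:structural}
and~\ref{sec:count}. The value of $m_2(K_r,C_\ell)$ is computed in the appendix.

\section{The main technical result}\label{sec:tech}

Fix $r$ and $\ell$ as in Theorem~\ref{thm:main}, and put
\[
 m=m_2(K_r,C_\ell),\qquad \delta=\frac1{\ell-1},\qquad s=r\ell,\qquad
 c=2^{-2s^2-5}.
\]
Throughout, $n$ is sufficiently large, $p\le cn^{-1/m}$ and $t=\lceil\log_2n\rceil$.
A routine calculation, given in the appendix, shows that
\begin{equation}\label{eq:m}
 m=\frac{\binom r2}{r-1-\delta}\qquad\text{and}\qquad m<\frac{r+1}{2}\le r-1.
\end{equation}

A cycle is \emph{short} if its length is at most $\ell$. Given a graph $\Gamma$,
let $\Gamma^*$ be the union of its $r$-cliques. Say that two edges of $\Gamma^*$
are \emph{linked} if some short cycle of $\Gamma^*$ contains both. The
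\emph{clusters} of $\Gamma$ are the classes of the equivalence relation on
$E(\Gamma^*)$ that this generates, regarded as graphs. Each short cycle of
$\Gamma^*$ lies in a single cluster. So does each $r$-clique of $\Gamma$, since any
two adjacent edges of a clique lie on a triangle.

\begin{theorem}\label{thm:tech}
With probability at least $1-1/n$, every cluster of $G(n,p)$ has at most $s^2t$
edges.
\end{theorem}

Subgraphs of $G(n,p)$ of this size are sparse enough to be coloured greedily.

\begin{lemma}\label{lem:colour}
If a graph $Q$ has no subgraph of minimum degree at least $2r-2$, then $Q$ has an
edge colouring with no $K_r$ in colour $1$ and no cycle in colour $2$.
\end{lemma}

\begin{proof}
By induction, $V(Q)$ can be split into $r-1$ parts, each inducing a forest.
Indeed, remove a vertex of degree at most $2r-3$, split the rest, and return the
vertex to a part that contains at most one of its neighbours. Now use colour $1$
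between the parts and colour $2$ inside them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma\sim G(n,p)$. The expected number of subgraphs of $\Gamma$ with $v$
vertices and $(r-1)v$ edges, summed over $1\le v\le s^2t$, is at most
\[
 \sum_{v=1}^{s^2t} n^v(v^2p)^{(r-1)v}
 \le\sum_{v\ge1}\Big((s^2t)^{2r-2}\,n^{1-(r-1)/m}\Big)^v=o(1),
\]
because $m<r-1$. By this and Theorem~\ref{thm:tech}, with high probability no
cluster has a subgraph of minimum degree at least $2r-2$. Colour each cluster
using Lemma~\ref{lem:colour}, and give colour $1$ to all edges outside $\Gamma^*$.
An $r$-clique in colour $1$ or a short cycle in colour $2$ would lie in
$\Gamma^*$, and hence in a single cluster, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:proof}

For a graph $F$, let
\[
 \lambda(F)=v(F)-\frac{e(F)}{m}.
\]
We explore a cluster by repeatedly adding a piece of bounded size. Each piece
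either lowers $\lambda$, or preserves $\lambda$ and is joined to the explored graph
at a prescribed edge only. Edges are regarded as two-element sets of vertices.

\begin{definition}\label{def:att}
Let $F$ be a graph and $e\in E(F)$. A graph $P$ is an \emph{attachment for
$(F,e)$} if $v(P)\le s$, some edge of $P$ is not in $F$, and either
\begin{enumerate}
 \item[(A1)] $\lambda(F\cup P)<\lambda(F)$, or
 \item[(A2)] $\lambda(F\cup P)=\lambda(F)$ and $V(P)\cap V(F)=e$.
\end{enumerate}
\end{definition}

The first of our two lemmas, proved in Section~\ref{sec:structural}, says that the
exploration can continue until it exhausts the cluster.

\begin{lemma}\label{lem:exists}
Let $\Gamma$ be a graph and $F\se\Gamma^*$. If $e\in E(F)$ lies on a short cycle of
$\Gamma^*$ that is not contained in $F$, then $\Gamma^*$ contains an attachment for
$(F,e)$.
\end{lemma}

The second, proved in Section~\ref{sec:count}, says that each step is unlikely to
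be available in $G(n,p)$.

\begin{lemma}\label{lem:count}
If $F\se K_n$ has at most $2+st$ vertices and $e\in E(F)$, then
\[
 \sum_P p^{|E(P)\sm E(F)|}\le 2^{s^2+1}c,
\]
where the sum runs over all attachments $P\se K_n$ for $(F,e)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Given a chain $F_0\se F_1\se\cdots$ of subgraphs of $K_n$, we list the edges of
$F_i$ in order of first appearance in the chain, breaking ties lexicographically.
Thus the list for $F_i$ is an initial segment of the list for $F_{i+1}$. For a
sequence $a=(a_0,\dots,a_{t-1})$ of positive integers, an \emph{$a$-history} is a
sequence $(F_0,P_0,\dots,P_{t-1})$ of subgraphs of $K_n$ in which $F_0$ is a single
edge and each $P_i$ is an attachment for $F_i$ and its $a_i$-th edge, where
$F_{i+1}=F_i\cup P_i$. Along any history we have $v(F_i)\le2+st$ and
$e(F_i)\le1+t\binom s2\le s^2t$.

Suppose that $\Gamma\sim G(n,p)$ has a cluster $Q$ with more than $s^2t$ edges. We
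claim that $\Gamma$ contains an $a$-history for some $a$ with
\begin{equation}\label{eq:mono}
 1\le a_0\le a_1\le\dots\le a_{t-1}\le s^2t.
\end{equation}
Let $F_0$ be an edge of $Q$, and suppose that $F_i\se\Gamma^*$ has been built for
some $i<t$. Call an edge of $F_i$ \emph{open} if it lies on a short cycle of
$\Gamma^*$ that is not contained in $F_i$. Since $F_i$ contains some but not all of
the edges of $Q$, it has an open edge. Let $a_i$ be the position of the first open
edge, and take the attachment $P_i\se\Gamma^*$ that Lemma~\ref{lem:exists} provides
for this edge. An edge of $F_i$ that is not open never becomes open later,
so~\eqref{eq:mono} holds. This proves the claim.

A given history is contained in $\Gamma$ with probability
\[
 p^{e(F_t)}=p\prod_{i=0}^{t-1}p^{|E(P_i)\sm E(F_i)|}.
\]
Fix $a$, and use Lemma~\ref{lem:count} to sum this over $P_{t-1}$, then over
$P_{t-2}$, and so on. As there are at most $n^2$ choices of $F_0$, the expected
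number of $a$-histories in $\Gamma$ is at most $n^2(2^{s^2+1}c)^t$. The number of
sequences satisfying~\eqref{eq:mono} is $\binom{s^2t+t-1}{t}\le2^{(s^2+1)t}$. Hence
the probability that such a cluster $Q$ exists is at most
\[
 n^2\big(2^{2s^2+2}c\big)^t=n^2\,8^{-t}\le1/n.\qedhere
\]
\end{proof}

\section{The structural lemmas}\label{sec:structural}

We begin with the effect of one clique on $\lambda$. Part~(a) below also appears
in~\cite{LMMS}.

\begin{lemma}\label{lem:clique}
Let $F$ be a graph and let $K$ be an $r$-clique with exactly $j$ vertices in $F$.
\begin{enumerate}
 \item[(a)] If $j\ge2$ and $K\not\se F$, then $\lambda(F\cup K)<\lambda(F)$.
 \item[(b)] If $j\ge1$, then $\lambda(F\cup K)\le\lambda(F)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear if $j=r$, since then $K$ adds an edge and no vertex. If
$2\le j<r$, then $K$ adds $r-j$ vertices and at least
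\[
 \binom r2-\binom j2=(r-j)\,\frac{r+j-1}{2}>(r-j)\,m
\]
edges, by~\eqref{eq:m}. This gives (a), and also (b) for $j\ge2$. If $j=1$, then
$\lambda$ grows by exactly $r-1-\binom r2/m=\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Let $C$ be the given cycle, and let $x_0x_1\dots x_k$, with $k\ge1$, be a maximal
path in $C$ that uses no edge of $F$. This path lies in $C-e$, so $k\le\ell-1$, and
by maximality its two distinct ends $x_0$ and $x_k$ are vertices of $F$. For
$1\le i\le k$, choose any $r$-clique $R_i\se\Gamma^*$ containing the edge
$x_{i-1}x_i$; repetitions are allowed. No $R_i$ is contained in $F$. If some $R_i$
has two or more vertices in $F$, then it is an attachment satisfying (A1), by
Lemma~\ref{lem:clique}(a).

Otherwise, the graph $P=R_1\cup\dots\cup R_k$ shares no edge with $F$, and
$v(P)\le rk\le s$. Build $P$ from the single vertex $x_0$ by adding
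$R_1,\dots,R_k$ in turn. Each $R_i$ meets what is already there, at $x_{i-1}$, so
Lemma~\ref{lem:clique}(b) gives $\lambda(P)\le1+k\delta\le2$. The set
$S=V(P)\cap V(F)$ contains $x_0$ and $x_k$, and therefore
\[
 \lambda(F\cup P)-\lambda(F)=\lambda(P)-|S|\le 1+k\delta-|S|\le0.
\]
If the left-hand side is negative, then (A1) holds. If it is zero, then
$S=\{x_0,x_k\}$ and $k=\ell-1$. In this case the path is the whole of $C-e$, so
$S=e$ and (A2) holds.
\end{proof}

\section{The counting lemma}\label{sec:count}

By~\eqref{eq:m}, every value of $\lambda$ is an integer multiple of
$\eta=\delta/\binom r2$. Hence an attachment satisfying (A1) lowers $\lambda$ by at
least $\eta$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Group the attachments $P$ according to the set $S=V(P)\cap V(F)$ and the number
$w=|V(P)\sm V(F)|$. Each group has at most $2^{\binom s2}n^w$ members, and a member
with $f\ge1$ edges outside $F$ contributes
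\[
 p^f\le c\,n^{-f/m}=c\,n^{-w}\,n^{\lambda(F\cup P)-\lambda(F)}.
\]
There are at most $s+1$ values of $w$, and $(s+1)2^{\binom s2}\le2^{s^2}$. Under
(A2) we must have $S=e$, so these attachments contribute at most $2^{s^2}c$ in
total. Under (A1) there are at most $(v(F)+1)^s\le(3+st)^s$ choices of $S$, so
these attachments contribute at most $2^{s^2}c\,(3+st)^sn^{-\eta}$. Since
$t=O(\log n)$, this too is at most $2^{s^2}c$ when $n$ is large.
\end{proof}

\appendix

\section{Proof of~\texorpdfstring{\eqref{eq:m}}{(1)}}

Proper subgraphs of a cycle are forests, so $m_2(C_\ell)=(\ell-1)/(\ell-2)$, that
is, $1/m_2(C_\ell)=1-\delta$. Thus $m$ is the maximum of
$g(j)=\binom j2/(j-1-\delta)$ over $2\le j\le r$. The inequality $g(j+1)\ge g(j)$
rearranges to $j\ge1+2\delta$, which holds because $\delta\le1/2$. Hence $m=g(r)$.
The inequality $g(r)<(r+1)/2$ rearranges to $(r-1)(\ell-2)>2$, which holds for all
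$r,\ell\ge3$ except $r=\ell=3$. Finally, $(r+1)/2\le r-1$ since $r\ge3$. \qed

\end{document}
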